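# The arithmetic rank of generic residual intersections of arbitrary ideals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Batavia, Pandey and Walther computed the arithmetic rank and cohomological dimension of the generic residual intersections of the generic height three Gorenstein ideal. We prove a formula that requires no genericity or homological hypothesis on the ideal. Let $A$ be any Noetherian local ring, and let $I$ be an ideal that needs $n$ generators at the maximal ideal and at most $m<n$ generators at every other prime. For $s\ge n+m$, the generic $s$-residual intersection of $I$ has arithmetic rank $\dim A+n(s-n)+1$. The threshold $n+m$ is sharp. We also treat arbitrary ideals for large $s$, and we extend the Pfaffian formula, for all $s$, to a range of non-generic alternating matrices.

## 1. Introduction

All rings are commutative and Noetherian. For an ideal $J\subseteq R$, let $\operatorname{ara}J$ be the least number of elements generating $J$ up to radical, and let $\operatorname{cd}J=\sup\{i:H^i_J(R)\neq0\}$. Then $\operatorname{cd}J\le\operatorname{ara}J$. Both numbers depend only on $\sqrt J$, are unchanged by adjoining variables, and do not increase under ring homomorphisms.

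Let $M$ be an $A$-module with $n\ge1$ generators and presentation matrix $\varphi$, which has $n$ rows. Let $Y$ be an $n\times s$ matrix of variables, and put
$$R=A[Y],\qquad J_s=I_n(\varphi\mid Y).$$
Suppose $M=I=(f_1,\dots,f_n)$ is an ideal, and let $\mathfrak a$ be generated by the entries of $(f_1,\dots,f_n)Y$. Then $(\varphi\mid Y)$ presents $IR/\mathfrak a$, so
$$\sqrt{J_s}=\sqrt{\mathfrak a:IR}.$$
This colon ideal is the *generic $s$-residual intersection* of $I$ [HU]. The name is usually reserved for ideals satisfying the condition $G_{s+1}$, which we do not need.

With the convention $\binom a2=0$ for $a<2$, put
$$e(r)=r(s-r)+1,\qquad d(r,s)=\binom s2-\binom{s-r}2+1 .$$
The number $d(r,s)$ is nondecreasing in $r$. It equals $\binom r2+e(r)$ for $r\le s$, and it is constant for $r\ge s-1$.

### Known results

To my knowledge, formulas for $\operatorname{ara}J_s$ were known for three generic families and certain flat base changes of them.

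- For the generic perfect ideal of height two, $\operatorname{ara}J_s=n(n-1)+e(n)$, by Bruns and Schwänzl [BS].
- For an ideal of $n\geq 2$ variables and $s\ge n$, $\operatorname{ara}J_s=n+e(n)$, by Batavia, Mohana Sundaram, Murray and Pandey [BMMP].
- For $\varphi$ a generic alternating $n\times n$ matrix, $\operatorname{ara}J_s=d(n,s)$, and this equals $\operatorname{cd}J_s$ in characteristic zero. This is Theorem A of Batavia, Pandey and Walther [BPW].

For other height three Gorenstein ideals, [BPW] gives the upper bound $d(n,s)$. It proves equality only in characteristic zero, under hypotheses that force the entries of $\varphi$ to form a regular sequence. Related work computes the arithmetic rank of classical nullcones [JPSW, BMM] and local cohomology supported in Schubert varieties of Hermitian symmetric spaces [P].

### New results

Let $\mu(\mathfrak p)=\dim_{\kappa(\mathfrak p)}M\otimes\kappa(\mathfrak p)$, and let $\mathfrak f=I_1(\varphi)$. Thus $V(\mathfrak f)=\{\mathfrak p:\mu(\mathfrak p)=n\}$. Assume $\mathfrak f\ne A$; for local $A$ this says that the generators are minimal. Define

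- $m=\max\{\mu(\mathfrak p):\mathfrak p\not\supseteq\mathfrak f\}$, so $m<n$;
- $h$, the largest height of a minimal prime of $\mathfrak f$;
- $\delta=1+\dim(\operatorname{Spec}A\setminus V(\mathfrak f))$.

If $\mathfrak f$ is nilpotent, put $m=\delta=0$. We have $h\le\operatorname{cd}\mathfrak f\le\operatorname{ara}\mathfrak f\le\delta$; the last inequality is recalled in Lemma 6.

**Theorem 1.** Let $A$ be any Noetherian ring and $M$ any module as above.

(a) If $s\ge n$, then $\operatorname{ara}J_s\ge h+e(n)$. If also $\mathbb Q\subseteq A$, then $\operatorname{cd}J_s\ge\operatorname{cd}\mathfrak f+e(n)$.

(b) If $\delta<\infty$ and $s\ge n+m+\frac{\delta-h}{n-m}$, then
$$\operatorname{ara}J_s\le\operatorname{ara}\mathfrak f+e(n),\qquad \operatorname{cd}J_s\le\operatorname{cd}\mathfrak f+e(n).$$

In the range of (b), this computes $\operatorname{cd}J_s$ for every ideal of every finite-dimensional Noetherian $\mathbb Q$-algebra. It computes $\operatorname{ara}J_s$ whenever $\operatorname{ara}\mathfrak f=h$, and over $\mathbb Q$ whenever $\operatorname{ara}\mathfrak f=\operatorname{cd}\mathfrak f$. If $(A,\mathfrak m)$ is local and $\sqrt{\mathfrak f}=\mathfrak m$, then $h=\delta=\dim A$, which gives the following.

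**Corollary 2.** Let $(A,\mathfrak m)$ be a Noetherian local ring of any characteristic, including mixed characteristic. Suppose $\mu(\mathfrak m)=n$ and $\mu(\mathfrak p)\le m<n$ for all $\mathfrak p\neq\mathfrak m$, where $m\ge0$. Then for all $s\ge n+m$,
$$\operatorname{ara}J_s=\dim A+n(s-n)+1 .$$
If $\mathbb Q\subseteq A$, this is also $\operatorname{cd}J_s$.

For example, the corollary applies for $s\ge n+g$ to every prime ideal of height $g$ in a regular local ring that defines an isolated singularity and is not a complete intersection. It applies to every module after localizing at a minimal prime of $\mathfrak f$. The threshold $n+m$ cannot be lowered, even for height three Gorenstein ideals (Example 11).

For alternating matrices we also treat small $s$. Let $X$ be an alternating $n\times n$ matrix over $A$. As in [BPW], let $P_s$ be generated by the Pfaffians of those principal submatrices of
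$$\begin{pmatrix}X&Y\\-Y^{t}&0\end{pmatrix}$$
that contain $X$. By Lemma 9 below, $\sqrt{P_s}=\sqrt{J_s}$ for $\varphi=X$.

**Theorem 3.** Let $(A,\mathfrak m)$ be local of dimension $D$, with $1\le D\le\binom n2$, and let $X$ have entries in $\mathfrak m$. For each $0\le r\le n$ with $r\equiv n \pmod 2$, assume that the locus $\Sigma_r$ where $X$ has corank at least $r$ has the expected height $\min\{D,\binom r2\}$. Then $m$ is the largest integer congruent to $n$ modulo $2$ with $\binom m2<D$. For $s\ge2$ put
$$\lambda=\begin{cases}d(m,s)&\text{if }s<n,\\ \max\{d(m,s),\ D+e(n)\}&\text{if }s\ge n.\end{cases}$$

(a) Always $\operatorname{ara}P_s\ge\lambda$. If $\mathbb Q\subseteq A$, then $\operatorname{cd}P_s=\lambda$.

(b) If $D>\binom{n-2}2$, then $\operatorname{ara}P_s=\lambda$ for all $s\geq 2$.

(c) For every $D$, we have $\operatorname{ara}P_s=\lambda$ when $s<n$ and when $s\ge n+m$.

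The hypothesis holds for a general alternating matrix of linear forms in $D$ variables over an infinite field. Theorem A of [BPW] is the generic case, where $D=\binom n2$ and $\lambda=d(n,s)$; see the end of Section 6.

The main new tool is a general bound, of independent interest.

**Theorem 4 (fibre bound).** Let $R$ be a Noetherian algebra over a nonzero Noetherian ring $A$, and let $J\subseteq R$ be an ideal. If $\operatorname{ara}J(R\otimes_A\kappa(\mathfrak p))\le a$ for every $\mathfrak p\in\operatorname{Spec}A$, then
$$\operatorname{ara}J\le\dim A+a.$$

For $R=A$ this is Kronecker's theorem. For $R=A[x]$ it is the theorem of Eisenbud–Evans [EE] and Storch.

**What remains open.** When $D\le\binom{n-2}2$, Theorem 3 does not determine the arithmetic rank for the $m$ values $n\le s<n+m$. We also do not close the gap between $h$ and $\operatorname{ara}\mathfrak f$ in Theorem 1. For $n=1$ we have $J_s=\mathfrak fR+(y_1,\dots,y_s)$, so that gap contains the question raised in [BPW] on adjoining a variable to an ideal.

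**Sources of ideas.** Lemma 5 abstracts a construction of Barile and Terai for monomial ideals [BT, Theorem 1, Case 1]. The sums of minors and Pfaffians used below are those of [BV] and [BPW]. The use of étale cohomology for lower bounds follows [BS]. Section 5 is in the spirit of Hochster's invariant-theoretic lower bound and of [RWW].

## 2. Gluing set-theoretic equations

**Lemma 5.** Let $J\subseteq R$ be an ideal and let $t\in R$. If $\operatorname{ara}JR_t\le k$ and $\operatorname{ara}J(R/tR)\le k$, then $\operatorname{ara}J\le k+1$.

*Proof.* Choose $u_1,\dots,u_k\in J$ generating $JR_t$ up to radical, and $v_1,\dots,v_k\in J$ generating $J(R/tR)$ up to radical. Let $L=(u_1,\dots,u_k)$. After replacing the $v_i$ by powers, we may assume $v_i\in L^2R_t$. Put
$$F_i=tu_i+v_i\qquad(1\le i\le k).$$
Then $LR_t=(F_1,\dots,F_k)R_t+L^2R_t$. So the image of $L$ in $R_t/(F_1,\dots,F_k)$ is a finitely generated idempotent ideal, and is therefore principal. Hence there is $F_0\in L$ with $LR_t=(F_0,\dots,F_k)R_t$.

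All the $F_i$ lie in $J$. Let $\mathfrak q$ be a prime containing them. If $t\in\mathfrak q$, then $\mathfrak q$ contains all the $v_i$. If $t\notin\mathfrak q$, then $\mathfrak q\supseteq L$. In both cases $\mathfrak q\supseteq J$. ∎

*Proof of Theorem 4.* We may assume $\dim A<\infty$ and use induction on $\dim A$. Let $S$ be the complement of the union of the minimal primes of $A$. Modulo a nilpotent ideal, $S^{-1}R$ is the product of the fibres over these primes. Thus $\operatorname{ara}JS^{-1}R\le a$. Since $J$ is finitely generated, $\operatorname{ara}JR_t\le a$ for some $t\in S$.

If $t$ is a unit, as it is when $\dim A=0$, we are done. Otherwise $\dim A/tA\le\dim A-1$, so $\operatorname{ara}J(R/tR)\le\dim A-1+a$ by induction. Apply Lemma 5. ∎

We need a version relative to a closed subset of the base. In the next two statements $\mathfrak f$ is any proper ideal of $A$, the number $\delta$ is defined as in Section 1, and $\delta<\infty$.

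**Lemma 6.** Let $t_1,\dots,t_c$ generate $\mathfrak f$ up to radical. After applying an element of $GL_c(A)$ to the vector $(t_1,\dots,t_c)$, we have
$$\dim\bigl(V(t_1,\dots,t_i)\setminus V(\mathfrak f)\bigr)\le\delta-1-i\qquad(0\le i\le c),$$
where a negative bound means that the set is empty. In particular, $\operatorname{ara}\mathfrak f\le\delta$.

*Proof.* Suppose $t_1,\dots,t_{i-1}$ have been chosen. Consider the minimal primes of $(t_1,\dots,t_{i-1})$ that do not contain $\mathfrak f$. None of them contains $(t_i,\dots,t_c)$. By the coset form of prime avoidance [K, Theorem 124], we can add an element of $(t_{i+1},\dots,t_c)$ to $t_i$ so that the result lies in none of them. The dimension then drops at step $i$. ∎

**Proposition 7.** Let $J$ be an ideal of a Noetherian $A$-algebra $R$. Suppose $\operatorname{ara}J(R\otimes_A\kappa(\mathfrak p))\le a$ for all $\mathfrak p\not\supseteq\mathfrak f$, where $a\geq0$. Then
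$$\operatorname{ara}J\le\max\{\operatorname{ara}\mathfrak f+\operatorname{ara}J(R/\mathfrak fR),\ \ \delta+a\}.$$

*Proof.* Take $t_1,\dots,t_c$ as in Lemma 6, with $c=\operatorname{ara}\mathfrak f\le\delta$. Let $b_i$ be the arithmetic rank of the image of $J$ in $R/(t_1,\dots,t_i)R$.

The ring $A_i=(A/(t_1,\dots,t_{i-1}))_{t_i}$ has dimension at most $\delta-i$, and its primes lie outside $V(\mathfrak f)$. Theorem 4 gives $\operatorname{ara}J(R\otimes_AA_i)\le\delta-i+a$. By Lemma 5, $b_{i-1}\le1+\max\{b_i,\ \delta-i+a\}$. Equivalently,
$$(i-1)+b_{i-1}\le\max\{i+b_i,\ \delta+a\}.$$
Combining these inequalities gives $b_0\le\max\{c+b_c,\ \delta+a\}$. ∎

## 3. Proof of Theorem 1(b)

**Greedy bases.** For $C\subseteq\{1,\dots,s\}$ put $w(C)=\sum_{j\in C}(j-1)$. If $v_1,\dots,v_s$ span an $r$-dimensional vector space, their *greedy basis* is
$$B=\{j:v_j\notin\langle v_1,\dots,v_{j-1}\rangle\}.$$
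If $C$ indexes any basis, the $i$-th smallest element of $C$ is at least the $i$-th smallest element of $B$. Therefore
$$w(C)>w(B)\ \text{ for every basis }C\ne B,\qquad \binom r2\le w(B)<\binom r2+e(r).\tag{1}$$

Let $Y'$ be an $r\times s$ matrix over any ring, with $r\le s$, and write $Y'_C$ for the submatrix with columns $C$. Put
$$q_j(Y')=\sum_{|C|=r,\ w(C)=\binom r2+j}\det Y'_C\qquad(0\le j<e(r)).$$
Consider a point where $Y'$ has rank $r$, and let $B$ be the greedy basis of its columns over the residue field. By (1), at that point
$$q_{w(B)-\binom r2}(Y')=\det Y'_B\ne0.\tag{2}$$
This gives the classical bound $\operatorname{ara}I_r(Y')\le e(r)$. It includes the case $r=0$, where the ideal is the unit ideal.

**The local form of $J_s$.** Let $\mu(\mathfrak p)=r$. Over $A_{\mathfrak p}$, row and column operations bring $\varphi$ to the form $\operatorname{diag}(\varphi',1_{n-r})$, where $\varphi'$ has $r$ rows and entries in $\mathfrak pA_{\mathfrak p}$. The row operations act on $Y$ as a linear change of variables. If $Y'$ denotes the first $r$ rows of the new variables, then
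$$J_sA_{\mathfrak p}[Y]=I_r(\varphi'\mid Y'),\qquad J_s\,\kappa(\mathfrak p)[Y]=I_r(Y').\tag{3}$$

**The upper bounds.** Since $e(n)-e(m)=(n-m)(s-n-m)$, the hypothesis of (b) says that
$$\delta+e(m)\le h+e(n).\tag{4}$$
It also gives $s\ge n+m$, so $e(r)\le e(m)$ for $r\le m$. By (3), the image of $J_s$ in the fibre over any $\mathfrak p\not\supseteq\mathfrak f$ has arithmetic rank at most $e(m)$. Modulo $\mathfrak f$, the ideal $J_s$ becomes $I_n(Y)$. Proposition 7 and (4) now give
$$\operatorname{ara}J_s\le\max\{\operatorname{ara}\mathfrak f+e(n),\ \delta+e(m)\}=\operatorname{ara}\mathfrak f+e(n).$$

Applying Proposition 7 to $\mathfrak fJ_s$, which vanishes modulo $\mathfrak f$, gives
$$\operatorname{cd}(\mathfrak fJ_s)\le\operatorname{ara}(\mathfrak fJ_s)\le\delta+e(m)\le\operatorname{cd}\mathfrak f+e(n).$$
Up to radical, $J_s+\mathfrak fR$ is obtained from $\mathfrak fR$ by adding $e(n)$ elements. So its cohomological dimension is at most $\operatorname{cd}\mathfrak f+e(n)$. The Mayer–Vietoris sequence therefore gives, for every $s\ge n$,
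$$\operatorname{cd}J_s\le\max\{\operatorname{cd}\mathfrak f+e(n),\ \operatorname{cd}(\mathfrak fJ_s)\}.\tag{5}$$
This proves (b). ∎

## 4. The lower bound for arithmetic rank

Let $s\ge n$. We prove that $\operatorname{ara}J_s\ge h+e(n)$.

Localize $A$ at a minimal prime of $\mathfrak f$ of height $h$. Then strictly henselize, complete, divide by a minimal prime of dimension $h$, and normalize. The formation of $J_s$ commutes with these operations, and its arithmetic rank does not increase. So we may assume that:

- $A$ is a complete normal local domain of dimension $h$ with separably closed residue field;
- $\mu(\mathfrak m)=n$, and $\mu<n$ at all other primes.

Put $S=\operatorname{Spec}A$ and $S^\circ=S\setminus\{\mathfrak m\}$. In this section cohomology is étale cohomology with coefficients in $\Lambda=\mathbb Z/\ell$, where $\ell$ is a prime invertible in $A$. Tate twists are trivial over $S$. We use two theorems of Gabber.

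**(G1)** If $W\subseteq\mathbb A^N_S$ is an affine open subscheme, with $N\ge0$, then $H^i(W)=0$ for $i>h+N$.

This is the affine Lefschetz theorem [ILO, Exposé XV]. It says that for an affine morphism $f$ of finite type to a quasi-excellent scheme with a dimension function, $R^if_*$ lowers the dimension of support by at least $i$. Apply it to $W\to S$ and take the stalk at $\mathfrak m$.

**(G2)** For a normal, excellent, strictly local scheme $S$ of dimension $h$, one has $H^{2h}_{\{\mathfrak m\}}(S)\cong\Lambda$ [ILO, Exposé XVII, §3].

By (G1) and Mayer–Vietoris, if $W$ is a union of $k$ principal open subsets of $\mathbb A^N_S$, then
$$H^i(W)=0\quad\text{for } i\ge h+N+k.\tag{6}$$
For $Z$ closed in $T$, put $\tau(Z,T)=\sup\{i:H^i_Z(T)\ne0\}$. If $T\subseteq S$ is a principal open subset and $Z$ is cut out in $T$ by $a$ equations, then (6) and the long exact sequence give
$$\tau(Z,T)\le h+a.\tag{7}$$
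Together with (G2), this shows that $\tau(\{\mathfrak m\},S)=2h$.

**Step 1: matrices of full rank.** Let $\mathrm{St}_r$ be the scheme of $r\times s$ matrices of rank $r$, where $0\le r\le s$. For $Z\subseteq T$ as in (7), we claim that
$$\tau(Z\times \mathrm{St}_r,\ T\times \mathrm{St}_r)=\tau(Z,T)+2rs-r^2.\tag{8}$$

The map $\mathrm{St}_{i+1}\to \mathrm{St}_i$ that forgets the last row factors into two maps. The first reduces the last row modulo the span of the others. It is an affine-space bundle, so it does not change cohomology with supports. The second is the projection $\pi$ from the complement of the zero section in a vector bundle of rank $s-i$. The Gysin triangle
$$\Lambda\to R\pi_*\Lambda\to\Lambda[1-2(s-i)]\to$$
shows that pulling back along $\pi$ raises $\tau$ by exactly $2(s-i)-1$. Summing over $0\le i<r$ gives (8).

**Step 2: the contribution of a point of $S$.** Let $U=\mathbb A^{ns}_S\setminus V(J_s)$, and write $U_T$ for the part of $U$ lying over $T\subseteq S$.

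Let $\mathfrak p\in S$ have height $a$, and let $r=\mu(\mathfrak p)$. Let $T$ be a sufficiently small principal open neighbourhood of $\mathfrak p$, and put $Z=V(\mathfrak p)\cap T$. Then $Z$ is cut out set-theoretically by $a$ equations. Also, the first formula in (3) holds over $T$, with $\varphi'$ vanishing on $Z$. The set
$$\{\operatorname{rank}Y'=r\}\cong T\times \mathrm{St}_r\times\mathbb A^{(n-r)s}$$
is therefore an open subset of $U_T$ containing $U_Z$. Excision and (8) give
$$\tau(U_Z,U_T)=\tau(Z,T)+2rs-r^2 .$$

For $\mathfrak p=\mathfrak m$ we have $T=S$, and this number equals
$$\theta:=2h+2ns-n^2.$$
For $\mathfrak p\ne\mathfrak m$ we have $a\le h-1$ and $r<n\le s$. The function $2rs-r^2$ is strictly increasing for $r\le s$, so (7) gives
$$\tau(U_Z,U_T)\le\theta-2.\tag{9}$$

**Step 3: the punctured spectrum.** Let $O\subseteq S^\circ$ be maximal among the open sets with $H^i(U_O)=0$ for all $i\ge\theta-1$. Suppose $O\ne S^\circ$, and let $\mathfrak p$ be a generic point of $S^\circ\setminus O$. Choose $T\subseteq S^\circ$ as in Step 2, small enough that $T\setminus O=Z$. By excision there are exact sequences
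$$H^i_{U_Z}(U_T)\to H^i(U_{O\cup T})\to H^i(U_O).$$
By (9), the larger open set $O\cup T$ has the same vanishing property. This contradiction shows that $O=S^\circ$.

**Step 4: conclusion.** By Step 3, $H^{\theta-1}(U_{S^\circ})=0$. So the nonzero group $H^\theta_{U_{\{\mathfrak m\}}}(U)$ injects into $H^\theta(U)$. If $k=\operatorname{ara}J_s$, then $U$ is a union of $k$ principal open sets, and (6) gives $\theta<h+ns+k$. Thus $k\ge h+n(s-n)+1$. ∎

## 5. The lower bound for cohomological dimension

The following proposition completes the proof of Theorem 1(a).

**Proposition 8.** If $\mathbb Q\subseteq A$ and $s\ge n$, then $H^j_{\mathfrak f}(A)$ is an $A$-module direct summand of $H^{j+e(n)}_{J_s}(R)$ for every $j$.

*Proof.* Let $GL_s$, over $\mathbb Q$, act on $R$ so that each row of $Y$ spans a copy of the standard representation $V$. The ideal $J_s$ is stable.

For an $A$-module $N$, the module $H^i_{J_s}(N[Y])=\varinjlim_k\operatorname{Ext}^i_R(R/J_s^k,N[Y])$ is a rational representation of $GL_s$. This follows by computing Ext with equivariant resolutions by finite free modules. Let $\Phi^i(N)$ be its isotypic component for the character $\det^{-n}$. By complete reducibility it is a direct summand, and $\Phi^\bullet$ is a cohomological functor commuting with direct limits.

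*Claim.* Let $Y'$ consist of the first $r$ rows of $Y$. If $r<n$, then $\det^{-n}$ does not occur in $H^\bullet_{I_r(Y')}(\mathbb Q[Y])$. If $r=n$, it occurs exactly once, in degree $e(n)$.

The case $r=0$ is trivial, so let $r\ge1$. The character $\det^{-n}$ does not occur in $\mathbb Q[Y]$. Hence its multiplicity in $H^{i+1}_{I_r(Y')}(\mathbb Q[Y])$ equals its multiplicity in
$$H^i(\mathrm{St}_r,\mathcal O)\otimes(\operatorname{Sym}V)^{\otimes(n-r)} .$$
The scheme $\mathrm{St}_r$ is a $GL_r$-torsor over the Grassmannian $\mathrm{Gr}$ of rank $r$ quotients of $V$. With $\mathcal Q$ the tautological quotient bundle,
$$H^i(\mathrm{St}_r,\mathcal O)=\bigoplus_\alpha S_\alpha\mathbb Q^r\otimes H^i(\mathrm{Gr},S_\alpha\mathcal Q),$$
where $\alpha$ runs over the nonincreasing sequences in $\mathbb Z^r$.

Put $\rho=(s-1,\dots,1,0)$. By Bott's theorem [W, Corollary 4.1.9], $S_\alpha\mathcal Q$ has no cohomology unless the entries of $(\alpha,0^{s-r})+\rho$ are distinct. In that case its only cohomology is $S_\beta V$, where $\beta+\rho$ is the decreasing rearrangement of this sequence. The cohomological degree is the number of inversions.

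If $r<n$, then $r<s$, and the sequence contains the entry $s-r-1$. Hence $\beta_1\ge-r>-n$. By Pieri's rule, tensoring with symmetric powers of $V$ does not decrease the first entry of a highest weight. So $\det^{-n}$ does not occur.

If $r=n$, the condition $\beta=(-n,\dots,-n)$ forces
$$(\alpha,0^{s-n})+\rho=(-1,\dots,-n,\ s-n-1,\dots,0).$$
Then $\alpha=(-s,\dots,-s)$, the space $S_\alpha\mathbb Q^n$ has dimension one, and $i=n(s-n)$. This proves the claim.

Now let $\mathfrak p\not\supseteq\mathfrak f$. The row operations in (3) commute with $GL_s$, so the claim gives $\Phi^\bullet(\kappa(\mathfrak p))=0$. The injective hull $E(A/\mathfrak p)$ is a union of $A_{\mathfrak p}$-modules of finite length. Hence $\Phi^\bullet(E(A/\mathfrak p))=0$.

If $N$ is $\mathfrak f$-power torsion, the equality $J_s+\mathfrak fR=I_n(Y)+\mathfrak fR$ gives
$$H^i_{J_s}(N[Y])=N\otimes_{\mathbb Q}H^i_{I_n(Y)}(\mathbb Q[Y]).$$
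By the claim, $\Phi^{e(n)}(N)\cong N$ naturally, and the other $\Phi^i(N)$ vanish.

It follows that for every injective $A$-module $E$ we have $\Phi^i(E)=0$ for $i\ne e(n)$, and naturally $\Phi^{e(n)}(E)\cong\Gamma_{\mathfrak f}(E)$. Dimension shifting along an injective resolution of $A$ gives $\Phi^{j+e(n)}(A)\cong H^j_{\mathfrak f}(A)$. ∎

Theorem 1 and Corollary 2 are now proved.

We record a consequence for use below. Suppose $\mathfrak p$ is minimal in the locus $\{\mu\ge r\}$, with $\mu(\mathfrak p)=r$ and $1\le r\le s$. Applying Theorem 1(a) to the matrix $\varphi'$ in (3) gives
$$\operatorname{ara}J_s\ge\operatorname{ht}\mathfrak p+e(r).\tag{10}$$
The same bound holds for $\operatorname{cd}J_s$ if $\mathbb Q\subseteq A$.

## 6. Alternating matrices

Let $\varphi=X$ be alternating. For $C\subseteq\{1,\dots,s\}$ put
$$[C]=\operatorname{Pf}\begin{pmatrix}X&Y_C\\-Y_C^t&0\end{pmatrix},\qquad g_i(X,Y)=\sum_{w(C)=i}[C].$$
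Here $[C]=0$ when $n+|C|$ is odd. The elements $[C]$ generate $P_s$.

**Lemma 9.** Suppose $X$ and $Y$ have entries in a field.

(i) If $[C]\ne0$, then $(X\mid Y_C)$ has rank $n$.

(ii) Suppose $(X\mid Y)$ has rank $n$. Let $r$ be the corank of $X$, and let $B$ be the greedy basis of the images of the columns of $Y$ in $\operatorname{coker}X$. Then $[B]\ne0$, and $[C]=0$ for all other $C$ with $w(C)=w(B)$. In particular $g_{w(B)}(X,Y)\ne0$. Moreover $w(B)<d(r,s)$.

*Proof.* (i) The first $n$ rows of an invertible matrix are independent.

(ii) Suppose $Xa+Y_Bb=0$ and $Y_B^ta=0$. The columns of $Y_B$ are independent in $\operatorname{coker}X$, so $b=0$ and $Xa=0$. Then $a^t(X\mid Y_B)=0$, so $a=0$. Thus $[B]\ne0$.

If $[C]\ne0$, then by (i) the set $C$ contains a basis $C'$, and $w(C)\ge w(C')\ge w(B)$. By (1), equality forces $C'=B$ and $C\setminus B\subseteq\{1\}$. Since $|C|\equiv n\equiv|B|\pmod 2$, we get $C=B$. The bound on $w(B)$ is (1). ∎

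Applying the lemma over residue fields shows, for any base ring, that $\sqrt{P_s}=\sqrt{J_s}$. It also shows that the $g_i$ with $0\le i<d(n,s)$ generate $P_s$ up to radical, which is the upper bound of [BPW]. To use fewer equations, we perturb $X$ by sums of maximal minors of $Y$.

**Proposition 10.** Let $(A,\mathfrak m)$ be local of dimension $D$, and suppose $\sqrt{I_1(X)}=\mathfrak m$. For $s\ge n\geq2$,
$$\operatorname{ara}P_s\le\max\{d(n-2,s),\ D+e(n)\}.$$

*Proof.* Call the right-hand side $k$. Regard $X$ as a vector in $A^\nu$, where $\nu=\binom n2\ge D$. By Lemma 6 there is $\gamma\in GL_\nu(A)$ such that the first $D$ entries of $\gamma X$ generate $\mathfrak m$ up to radical.

Let $b=\min\{\nu-D,\ e(n)\}$ and $q_j=q_j(Y)$. Define an alternating matrix $X'$ over $R$ by
$$\gamma X'=\gamma X+(\underbrace{0,\dots,0}_{D},\ q_{e(n)-b},\dots,q_{e(n)-1},\ 0,\dots,0).$$
At a point where $\operatorname{rank}Y<n$, we have $X'=X$. At a point where $\operatorname{rank}Y=n$, both $(X\mid Y)$ and $(X'\mid Y)$ have rank $n$. So these two matrices drop rank on the same set $V(P_s)$. By Lemma 9(i), all the $g_i(X',Y)$ vanish on $V(P_s)$.

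Take a point outside $V(P_s)$, and let $r$ and $B$ be as in Lemma 9(ii) for $(X',Y)$ at this point. It suffices to show that $w(B)<k$.

If $r\le n-2$, then $w(B)<d(n-2,s)\le k$.

Otherwise $X'=0$ at the point. The first $D$ entries of $\gamma X$ then vanish, so the point lies over $\mathfrak m$, and $X=0$ there. Hence $q_j=0$ for all $j\ge e(n)-b$. Now $Y$ has rank $n$, and $B$ is the greedy basis of its columns. By (2),
$$0\le w(B)-\nu<e(n)-b.$$
This forces $b<e(n)$, so $b=\nu-D$. Therefore $w(B)<D+e(n)\le k$.

Thus the $g_i(X',Y)$ with $0\le i<k$ generate $P_s$ up to radical. ∎

### Proof of Theorem 3

Let $r\equiv n\pmod 2$ with $0\le r\le n$. If $\binom r2\ge D$, then $\Sigma_r=\{\mathfrak m\}$. In particular $\sqrt{\mathfrak f}=\mathfrak m$. If $\binom r2<D$, then $\Sigma_r$ has a minimal prime $\mathfrak p_r$ of height $\binom r2$. We have $\mu(\mathfrak p_r)=r$, because $\Sigma_{r+2}$ has larger height. This proves the description of $m$.

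*Lower bounds.* Let $r$ be the largest integer with $r\le\min\{m,s\}$ and $r\equiv n\pmod 2$. Then $r=m$ or $r\ge s-1$, so $d(r,s)=d(m,s)$. If $r\ge1$, then (10) applied at $\mathfrak p_r$ gives
$$\operatorname{ara}P_s\ge\binom r2+e(r)=d(m,s).$$
If $r=0$, then $m=0$ and $d(m,s)=1$. The bound then holds because $P_s$ is a proper ideal containing $\operatorname{Pf}X$, so it has positive height.

For $s\ge n$, Theorem 1(a) also gives $\operatorname{ara}P_s\ge D+e(n)$. Hence $\operatorname{ara}P_s\ge\lambda$. The same arguments give $\operatorname{cd}P_s\ge\lambda$ when $\mathbb Q\subseteq A$.

*Upper bounds for the arithmetic rank.* Suppose $s<n$. At a point outside $V(P_s)$, the corank of $X$ is at most $s$, hence less than $n$, hence at most $m$. By Lemma 9, the $g_i(X,Y)$ with $i<d(m,s)$ generate $P_s$ up to radical.

For $s\ge n+m$, Corollary 2 gives $\operatorname{ara}P_s=D+e(n)\le\lambda$. This proves (c).

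If $D>\binom{n-2}2$, then $m=n-2$. Proposition 10 gives $\operatorname{ara}P_s\le\lambda$ for all $s\ge n$, which proves (b).

*Upper bound for the cohomological dimension.* By (c), only the case $s\ge n$ remains. Consider the elements
$$\sum_{w(C)=i,\ |C|<n}[C]\qquad(0\le i<d(m,s)).$$
By Lemma 9(i), they vanish on $V(P_s)\cup V(\mathfrak fR)$. Outside this set the corank of $X$ is at most $m$, so by Lemma 9(ii) they have no common zero there. Hence $\operatorname{cd}(\mathfrak fP_s)\le d(m,s)$. Since $\operatorname{cd}\mathfrak f=D$, inequality (5) gives $\operatorname{cd}P_s\le\lambda$. This completes (a). ∎

**The generic case.** Let $X$ be generic over a field or over $\mathbb Z$. Lemma 9 gives $\operatorname{ara}P_s\le d(n,s)$. After localizing the base at the prime $I_1(X)$, Theorem 3 applies with $D=\binom n2$, $m=n-2$ and $\lambda=d(n,s)$. It supplies the matching lower bounds. This recovers Theorem A of [BPW] for all $n$ and $s$.

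**Example 11 (sharpness of Corollary 2).** Let $X$ be a general alternating $7\times7$ matrix of linear forms in $11$ variables over an infinite field, and localize at the origin. The loci $\Sigma_3,\Sigma_5,\Sigma_7$ have heights $3,10,11$. The submaximal Pfaffians of $X$ generate a height three Gorenstein ideal presented by $X$ [BE], and these heights show that it satisfies $G_\infty$.

Here $n=7$ and $m=5$. Theorem 3(b) gives
$$\operatorname{ara}P_s=\max\{5s-14,\ 7s-37\}\qquad(s\ge7),$$
while the upper bound of [BPW] is $7s-27$. At $s=n+m-1=11$ the arithmetic rank is $41$, whereas $\dim A+n(s-n)+1=40$. So the threshold $s\ge n+m$ in Corollary 2 cannot be lowered.
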